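# An Approximation Scheme for Bend-Minimum Orthogonal Planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unless P = NP, the minimum number $\mathrm{opt}$ of bends in a planar orthogonal drawing cannot be approximated within any ratio in polynomial time, because deciding whether $\mathrm{opt}=0$ is NP-hard (Garg and Tamassia, 2001). The problem is fixed-parameter tractable in $p=\mathrm{opt}+k$, where $k$ is the number of vertices of degree at most two (Di Giacomo et al., 2023). We show that the same quantity governs its approximability. For every $\varepsilon\in(0,1]$, a drawing of an $n$-vertex planar 4-graph with at most $\mathrm{opt}+\varepsilon p$ bends can be computed deterministically in $2^{O(\varepsilon^{-2}\log^8 p)}\,n^{O(1)}$ time. In particular, bend minimization over all planar embeddings has a quasi-polynomial-time approximation scheme on graphs of minimum degree three. The problem remains NP-hard on these graphs, and under the Exponential Time Hypothesis the accuracy that we reach in quasi-polynomial time is best possible.

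## 1 Introduction

A *planar orthogonal drawing* represents the vertices of a graph as points and its edges as non-crossing chains of horizontal and vertical segments. A *bend* is a point where an edge changes direction. The graphs that have such drawings are the *planar 4-graphs*, that is, the planar graphs of maximum degree at most four. For such a graph $G$ with $n$ vertices, let $\mathrm{opt}=\mathrm{opt}(G)$ be the minimum number of bends over all its planar orthogonal drawings. We always have $\mathrm{opt}=O(n)$ [3].

Bends can be minimized by a min-cost flow if the planar embedding is prescribed [24]. If the embedding is free, it is NP-hard to decide whether $\mathrm{opt}=0$, and even to achieve an additive error $O(n^{1-c})$ for any fixed $c>0$ [11]. Positive results have therefore concentrated on exact algorithms for restricted settings. These include series-parallel graphs [5,9,21], graphs of maximum degree three [5,10], and the variant in which the first bend of each edge is free [4].

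On the parameterized side, the problem is in XP [8] and W[1]-hard [15] with respect to treewidth. Let $k$ be the number of vertices of degree at most two. Di Giacomo, Didimo, Liotta, Montecchiani and Ortali [7] decide whether $b$ bends suffice in $2^{O((b+k)\log(b+k))}n^{O(1)}$ time. They ask what happens when $k$ is the only parameter, and conjecture that the problem is then at least W[1]-hard. To our knowledge, no published algorithm faster than the exact ones guarantees a ratio close to one on planar 4-graphs, even for $k=0$.

**Contribution.** Let $p=\mathrm{opt}+k$. Our main result (Theorem 3) is that a drawing with at most
$$(1+\varepsilon)\,\mathrm{opt}+\varepsilon k$$
bends can be computed in $2^{O(\varepsilon^{-2}\log^8p)}\,n^{O(1)}$ time. Thus an $\varepsilon$-fraction of $p$ in extra bends reduces the dependence on $p$ from exponential to quasi-polynomial. The error does not depend on $n$, which can be arbitrarily larger than $p$.

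We obtain a quasi-polynomial-time approximation scheme whenever $k=O(\mathrm{opt})$, and in particular for all graphs of minimum degree three. By [11], the term $\varepsilon k$ cannot be dropped unless NP has quasi-polynomial-time algorithms.

Two short reductions complete the picture (Theorem 4). The problem is NP-hard for $k=0$, which confirms the conjecture of [7]. Moreover, for $k=0$ we achieve the ratio $1+1/\log^c n$ in quasi-polynomial time for every constant $c$, whereas the Exponential Time Hypothesis (ETH) rules out the ratio $1+1/(\log n)^{\omega(1)}$ in such time.

As in [5,7], we use dynamic programming on SPQR-trees, and the difficulty lies in the rigid components. Each of them gives a planar flow problem in which some arcs have non-convex costs, because subgraphs can be flipped. The arcs that represent angles have hard bounds and no cost. They may carry far more than $p$ units in total, so we cannot pay for rerouting their flow.

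Our main tool is an approximation scheme for such flows (Theorem 1). We pass to the planar dual and use a linear relaxation to define an undirected metric. The length of an edge is the expected deviation of its value from the mean. This one number bounds from above how much a solution fluctuates on the edge, and from below how much slack is available to repair a solution there. A cutting-plane procedure produces polynomially many such metrics, one of which fits the unknown optimum. In that metric, the optimum can be changed slightly so that its values on a balanced separator have a polylogarithmic description.

Several ingredients come from earlier work. Recursion on guessed separators follows Adamaszek and Wiese [1] and Har-Peled [12]. Lemma 3 is a variant of the Voronoi separators of Marx and Pilipczuk [20] and of Pilipczuk, van Leeuwen and Wiese [22]. Our anchors play a role similar to Arora's portals [2]. The dependence on $p$ rather than $n$ uses the cut-covering lemma [18,16].

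Our scheme is not polynomial, although for fixed $\varepsilon$ it runs in polynomial time when $p\le 2^{(\log n)^{1/8}}$. Whether the same guarantee can be achieved in polynomial time for all $p$ remains open.

## 2 Preliminaries

The graphs to be drawn are simple, while auxiliary graphs may have loops and parallel edges. Logarithms are binary, and inside $O(\cdot)$ we read $\log x$ as $\max\{1,\log x\}$.

**Orthogonal representations.** A *corner* of a connected plane graph is an occurrence of a vertex on the boundary of a face. A *representation* $H$ assigns an angle $a\in\{1,2,3,4\}$ to each corner, in units of $90^\circ$. It also assigns an integer $r(uv)=-r(vu)$ to each edge, which counts right bends minus left bends from $u$ to $v$. Two conditions must hold.

- The angles at each vertex sum to 4.
- When a face is traversed with the face on the right, $\sum(2-a)+\sum r$ equals $4$ if the face is internal, and $-4$ if it is external.

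Let $b(H)=\sum_e|r(e)|$. Every drawing yields a representation with no more bends, and every representation $H$ can be turned in polynomial time into a drawing with $b(H)$ bends [24].

**Lemma 1.**

(a) *If $H$ represents a biconnected graph with at least three vertices, then $b(H)$ plus the number of degree-2 vertices is at least 4.*

(b) *Let $H_1,H_2$ represent graphs that share only a vertex $v$. Let $a$ be an angle of $H_1$ at $v$, and let $a'$ be an angle of $H_2$ at $v$ in the external face. If $a+a'\ge6$, the union has a representation with $b(H_1)+b(H_2)$ bends that preserves all angles at the other vertices.*

*Proof.* (a) The negative terms in the equation of the external face come from bends and from angles 3, which occur only at degree-2 vertices. Each contributes $-1$.

(b) Place $H_2$ in the corner with angle $a$, and give the two new corners the angles $1$ and $a+a'-5$. The angles at $v$ sum to 4. The sum of the affected face of $H_1$ changes by $-4-(2-a)-(2-a')+1+(7-a-a')=0$. ∎

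**SPQR-trees.** Let $B$ be a biconnected planar 4-graph with a reference edge $e_0$. We use its SPQR-tree [6], with series compositions split into binary ones as in [7].

Each node $\mu$ has a *pertinent graph* $G_\mu$ with two ordered *poles* $u,v$, and $G_\mu+uv$ is biconnected. The pertinent graph of a leaf is an edge. The *skeleton* of an inner node consists of a reference edge $uv$ and one edge for each child. We obtain $G_\mu$ by deleting the former and replacing the latter by the pertinent graphs of the children. The skeleton is one of the following:

- a triangle (*S-node*);
- a bundle of at most four parallel edges (*P-node*);
- a triconnected graph, which has two embeddings (*R-node*).

For convenience, our root is a P-node whose two children have pertinent graphs $e_0$ and $B-e_0$. Its pertinent graph is thus $B$. Every embedding of $B$ with $e_0$ on the external face arises by substituting children into embedded skeletons. In such an embedding, the rest of $B$ lies in the external face of each $G_\mu$.

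## 3 Planar Flows with Non-Convex Costs

A *flow instance* consists of a planar digraph with integer supplies at the nodes, an interval $I_e$ with integer endpoints for each arc $e$, and a set $F$ of *priced* arcs. Each $e\in F$ has a cost function $c_e:I_e\cap\mathbb Z\to\mathbb Z$ with $|c_e(j+1)-c_e(j)|\le2$. We call $e$ *plain* if $c_e(j)=|j|$. Intervals are given in unary and cost functions as tables.

A *solution* is an integer flow $f$ that meets the supplies and has $f_e\in I_e$ for all $e$. Negative values are allowed. Its *cost* and *norm* are
$$c(f)=\sum_{e\in F}c_e(f_e),\qquad \|f\|=\sum_{e\in F}|f_e|.$$
We show how to minimize the cost up to a small multiple of the norm.

**Potentials.** A *potential instance* is a planar graph $D=(V,E)$ whose edges have intervals $I_e$, with a set $F$ of priced edges as above. In addition, each vertex $v$ has an interval $J_v$ with integer endpoints, and each edge $e=uv$ has an orientation and an integer offset $o_e$. For $x\in\mathbb R^V$ put
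$$t_e(x)=o_e+x_v-x_u .$$
We call $x$ *feasible* if $x_v\in J_v$ and $t_e(x)\in I_e$ for all $v$ and $e$. A *solution* is a feasible integer vector. Cost and norm are defined with $t_e(x)$ in place of $f_e$. The instance is *$N$-bounded* if $|V|,|E|\le N$ and all intervals and offsets lie in $[-N,N]$.

By planar duality [13], flows correspond to potentials on the faces. The next lemma also makes the dual instance small. Its proof is in the appendix.

**Lemma 2.** *Consider a flow instance in which at most $q$ priced arcs are not plain, and let $M\ge1$ be an integer. In polynomial time one can either conclude that no solution has norm at most $M$, or compute an $N$-bounded potential instance with $N=(q+M+1)^{O(1)}$ and the following properties.*

(i) *Each of its solutions can be converted in polynomial time into a solution of the flow instance with the same cost.*

(ii) *For each solution $f^*$ with $\|f^*\|\le M$, it has a solution $x$ with $c(x)\le c(f^*)$ and $\|x\|\le\|f^*\|$.*

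**Separators.** A set $S\subseteq V$ is a *separator for* $U\subseteq V$ if every component of $D-S$ contains at most $|U|/2$ vertices of $U$.

Suppose that the edges have nonnegative lengths, and let $d$ be the resulting undirected distance. For a nonempty set $C$ of *centers*, let $h(v)=d(C,v)$ and fix a shortest-path forest rooted at $C$. The *ray* $Q_v$ is the forest path from a center to $v$.

**Lemma 3.** *Let $D$ be a connected planar graph with at most $N$ vertices, nonnegative edge lengths, and nonnegative vertex weights $\nu$. Let $U\subseteq V$ and $0<\beta<1$. One can compute centers $C$ and a set $Y\subseteq V$ of size $O(\sqrt{\beta^{-1}\log N})$ such that:*

(a) *for every $v$, the open ball $\{u: d(v,u)<h(v)\}$ has weight at most $\beta\,\nu(V)$;*

(b) *the vertices of the rays $Q_v$, $v\in Y$, form a separator $S$ for $U$.*

*The computation takes $N^{O(\sqrt{\beta^{-1}\log N})}$ polynomial-time steps.*

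*Proof.* If $\nu(V)=0$, take any single center. Otherwise, take for each $v$ the smallest closed ball around $v$ of weight more than $\beta\nu(V)$. Any collection of these balls has a vertex that lies in at least a $\beta$-fraction of them. The greedy algorithm therefore finds a set $C$ of size $O(\beta^{-1}\log N)$ that meets all of them. This gives (a).

It suffices to show that $Y$ exists, since we can then find it by exhaustive search. If $|V|\le3$, take $Y=V$. Otherwise, remove loops and parallel edges outside the forest, and extend $D$ to a triangulation $\Delta$. Let $\Delta^*$ be the dual of $\Delta$ without the duals of the forest edges.

The graph $\Delta^*$ is connected and has $2|V|-4$ vertices and $2|V|-6+|C|$ edges, so its cycle rank is $|C|-1$. A planar graph of treewidth $\tau$ has a grid minor of side $\Omega(\tau)$ [23], and hence cycle rank $\Omega(\tau^2)$ for large $\tau$. Thus $\Delta^*$ has treewidth $O(\sqrt{|C|})$.

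Assign each vertex of $U$ to one incident triangle. There is a set $\mathcal B$ of $O(\sqrt{|C|})$ triangles such that at most $|U|/2$ vertices are assigned to each component of $\Delta^*-\mathcal B$. Let $Y$ consist of the vertices of the triangles in $\mathcal B$.

Consider a component $\mathcal T$ of $\Delta^*-\mathcal B$. Its *boundary* is the set of edges of $\Delta$ that lie on exactly one triangle of $\mathcal T$. Every vertex has even degree in the boundary, and boundary edges outside the forest have both ends in $Y$. Let $e$ be a forest edge in the boundary. An even number of boundary edges leave the subtree below $e$, and $e$ is the only forest edge among them. So this subtree contains a vertex $v\in Y$, and $e$ lies on $Q_v$.

Hence all ends of boundary edges belong to $S$, and so do all vertices of triangles in $\mathcal B$. The triangles around a vertex outside $S$ therefore lie in a single component $\mathcal T$. Adjacent vertices share a triangle, so the same holds for the triangles around an entire component of $D-S$. This proves (b). ∎

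The following lemma is the core of the paper. Note that it does not involve the cost functions.

**Lemma 4.** *Consider a connected $N$-bounded potential instance, a set $U\subseteq V$, an integer $0\le M\le N^2$, and a number $\eta$ such that $1/\eta$ is a positive integer. In $N^{O(\eta^{-2}\log^2N)}$ time one can compute a list of pairs $(S,s)$, where $S$ is a separator for $U$ and $s\in\mathbb Z^S$, with the following property. For every solution $x$ with $\|x\|\le M$, there are a listed pair $(S,s)$ and a solution $x'$ such that*
$$x'|_S=s\qquad\text{and}\qquad\sum_{e\in F}|t_e(x')-t_e(x)|\le5\eta M .$$

*Proof.* Consider pairs $(\pi,\bar x)$, where $\pi$ gives each edge $e$ a probability distribution on $I_e\cap\mathbb Z$, and $\bar x_v\in J_v$ for all $v$. Write $T_e$ for a random variable with the distribution of $e$. Let $\mathcal P_0$ be the polytope of the pairs that satisfy
$$\mathbb E_\pi T_e=t_e(\bar x)\quad(e\in E),\qquad\sum_{e\in F}\mathbb E_\pi|T_e|\le M .$$
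Each solution $x$ with $\|x\|\le M$ gives a point $(\pi^x,x)\in\mathcal P_0$, where $\pi^x$ consists of point masses. We work in rounds $i=0,1,\dots$, and stop when the current polytope $\mathcal P_i$ is empty.

*The metric of a round.* Find $(\pi,\bar x)\in\mathcal P_i$ that minimizes the Euclidean norm $\|\pi\|_2$. This is a convex quadratic program, solvable in polynomial time [17]. Give each edge the length
$$\ell_e=\mathbb E_\pi|T_e-t_e(\bar x)|\le2N,$$
and let $m_e$ be an integer median of $T_e$. The positive and negative parts of $T_e-t_e(\bar x)$ both have mean $\ell_e/2$. Therefore
$$\min I_e+\ell_e/2\ \le\ t_e(\bar x)\ \le\ \max I_e-\ell_e/2. \tag{1}$$
A median minimizes the expected absolute deviation, and $|t_e(\bar x)|\le\mathbb E_\pi|T_e|$. Thus
$$\mathbb E_\pi|T_e-m_e|\le\ell_e,\qquad\sum_{e\in F}\ell_e\le2M,\qquad\|\bar x\|\le M. \tag{2}$$

Let $\nu(v)$ be the sum of $\mathbb E_\pi|T_e|$ over the priced edges at $v$, so that $\nu(V)\le2M$. Apply Lemma 3 with $\beta=\Theta(\eta^2/\log N)$ small enough that $\beta|Y|\le\eta/8$. Then $|Y|=O(\eta^{-1}\log N)$. Define
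$$\psi(u)=\frac\eta2\,\max\Bigl\{0,\ \max_{v\in Y}\bigl(h(v)-d(v,u)\bigr)\Bigr\},\qquad\rho(u)=\Bigl\lfloor\frac{\eta\,h(u)}4\Bigr\rfloor .$$
If $u$ lies on $Q_v$, then $d(v,u)\le h(v)-h(u)$. Together with the triangle inequality, this gives
$$\psi(u)\ge2\rho(u)\quad(u\in S),\qquad|\psi(u)-\psi(v)|\le\eta\ell_e/2\quad(e=uv\in E). \tag{3}$$
Let $Z$ be the set of priced edges with an end at which $\psi>0$. Such ends lie in the open balls of Lemma 3(a) around the vertices of $Y$. Hence
$$\sum_{e\in Z}\mathbb E_\pi|T_e|\le|Y|\,\beta\cdot2M\le\eta M/4. \tag{4}$$

For a forest edge $e$ from a parent to its child $u$, put $\omega_e=\rho(u)+1\ge\max\{1,\eta h(u)/4\}$. Since $h\le2N^2$, every ray satisfies
$$\sum_{e\in Q_v}\frac{\ell_e}{\omega_e}\le\int_0^{2N^2}\frac{d\tau}{\max\{1,\eta\tau/4\}}=O(\eta^{-1}\log N).$$
Choose an integer $\kappa=O(\eta^{-2}\log^2N)$ that is at least $|Y|$ and at least $\sum_{v\in Y}\sum_{e\in Q_v}\ell_e/\omega_e$. Consider the linear function
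$$g(\pi')=\frac1{4\kappa}\sum_{v\in Y}\sum_{e\in Q_v}\frac{\mathbb E_{\pi'}|T_e-m_e|}{\omega_e}+\frac1{\lfloor\eta M\rfloor+1}\sum_{e\in Z}\mathbb E_{\pi'}|T_e| .$$
By (2) and (4), $g(\pi)\le1/2$. We obtain $\mathcal P_{i+1}$ from $\mathcal P_i$ by adding the inequality $g\ge1$.

*The number of rounds.* The function $g$ has at most $3N^2$ coefficients. Each is at most $2N$ and has $O(\log(N/\eta))$ bits, regardless of the round. If $\pi^+$ is the minimizer of the next round, then $g(\pi^+)-g(\pi)\ge1/2$, so $\|\pi^+-\pi\|_2^2\ge1/(48N^4)$.

Since $\pi$ has minimum norm in a convex set that contains $\pi^+$, we have
$$\|\pi^+\|_2^2\ge\|\pi\|_2^2+\|\pi^+-\pi\|_2^2.$$
All these squared norms are at most $N$. Hence there are $O(N^5)$ rounds.

*The list.* In each round, try every set of at most $5\kappa$ *anchors* in $S$ that includes the roots of the rays $Q_v$, $v\in Y$. Try every assignment of integers in $[-N,N]$ to the anchors. Extend the assignment down the forest to $\hat x\in\mathbb Z^S$, by requiring $t_e(\hat x)=m_e$ for the parent edge $e$ of each non-anchor.

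Compute one optimal solution $y$, if there is any, of the linear program
$$\text{minimize }\sum_{e\in Z}|t_e(y)|\quad\text{subject to: $y$ is feasible, and }|y_u-\hat x_u|\le\rho(u)\text{ for all }u\in S. \tag{5}$$
For all $\theta\in[0,1)$, list $S$ together with the restriction to $S$ of $\lfloor(1-\eta)y+\eta\bar x+\theta\rfloor$. Here $\theta$ is added to every coordinate, so these are at most $N+1$ distinct pairs. The total time is $N^{O(\kappa)}$.

*Correctness.* Let $x$ be a solution with $\|x\|\le M$. The point $(\pi^x,x)$ is eventually cut off, so some round has $g(\pi^x)<1$. In that round, using integrality for the second bound,
$$\sum_{v\in Y}\sum_{e\in Q_v}\frac{|t_e(x)-m_e|}{\omega_e}<4\kappa,\qquad\sum_{e\in Z}|t_e(x)|\le\eta M. \tag{6}$$

Walk along each ray $Q_v$, $v\in Y$, starting with an anchor at its root. Place a new anchor whenever the sum of $|t_e(x)-m_e|/\omega_e$ since the previous anchor reaches 1. By (6), this uses at most $|Y|+4\kappa\le5\kappa$ anchors. Give them their values in $x$.

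For $u\in S$, the sum of $|t_e(x)-m_e|/\omega_e$ from the nearest anchor at or above $u$ down to $u$ is less than 1. On this path $\omega_e\le\rho(u)+1$. So $|x_u-\hat x_u|<\rho(u)+1$, and by integrality $|x_u-\hat x_u|\le\rho(u)$. Thus $x$ satisfies the constraints of (5). The optimum $y$ therefore exists and satisfies
$$\sum_{e\in Z}|t_e(y)|\le\eta M,\qquad|y_u-x_u|\le2\rho(u)\le\psi(u)\quad(u\in S).$$

Let $x^\circ$ be the coordinatewise median of $x-\psi$, $y$ and $x+\psi$. It equals $y$ on $S$, and it equals $x$ wherever $\psi=0$. Each $x^\circ_v$ lies between $x_v$ and $y_v$, and hence in $J_v$.

The median is monotone and commutes with adding a constant. Consequently, $t_e(x^\circ)$ lies between the smallest and the largest of $t_e(x-\psi)$, $t_e(y)$ and $t_e(x+\psi)$. By (3), $t_e(x^\circ)$ is thus within $\eta\ell_e/2$ of $I_e$. Moreover, priced edges outside $Z$ keep their values, so
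$$\sum_{e\in F}|t_e(x^\circ)-t_e(x)|\le\sum_{e\in Z}\Bigl(\frac{\eta\ell_e}2+|t_e(y)|+|t_e(x)|\Bigr)\le3\eta M .$$

Now put $z=(1-\eta)x^\circ+\eta\bar x$. By (1),
$$t_e(z)\le(1-\eta)(\max I_e+\eta\ell_e/2)+\eta(\max I_e-\ell_e/2)\le\max I_e,$$
and symmetrically $t_e(z)\ge\min I_e$. So $z$ is feasible, and
$$\sum_{e\in F}|t_e(z)-t_e(x)|\le3\eta M+\eta(\|\bar x\|+\|x\|)\le5\eta M .$$

Finally, let $x'=\lfloor z+\theta\rfloor$ with $\theta$ uniform in $[0,1)$. Each $x'_v$ is the floor or the ceiling of $z_v$. Each $t_e(x')$ is the floor or the ceiling of $t_e(z)$, and has mean $t_e(z)$. Hence $x'$ is a solution. Since $t_e(x)$ is an integer, the mean of $|t_e(x')-t_e(x)|$ equals $|t_e(z)-t_e(x)|$. Some $\theta$ therefore gives the required bound, and $(S,x'|_S)$ is in the list. ∎

**Algorithm.** It remains to recurse on the listed pairs.

**Theorem 1.** *Consider a flow instance of size $m$ in which at most $q$ priced arcs are not plain. Let $M\ge1$ be an integer and let $0<\delta\le1$. In $2^{O(\delta^{-2}\log^6(q+M))}m^{O(1)}$ time one can either conclude that no solution has norm at most $M$, or find a solution $f$ such that*
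$$c(f)\le c(f^*)+\delta\|f^*\|\qquad\text{for every solution $f^*$ with }\|f^*\|\le M.$$

*Proof.* By Lemma 2, it suffices to achieve this guarantee against all solutions of an $N$-bounded potential instance. Let $j_0=\lfloor\log N\rfloor+1$ and $1/\eta=\lceil20j_0/\delta\rceil$.

A *subproblem* consists of a set $U$ that induces a connected graph, together with fixed values for the neighbors of $U$. It defines a connected potential instance on the edges incident to $U$, in which the fixed vertices have one-point intervals. We start from the components of $D$.

To solve a subproblem, apply Lemma 4 for every $M'\in\{0,\dots,N^2\}$. For each listed pair $(S,s)$, fix the values $s$ and recurse on the components of $D[U\setminus S]$. Discard the pair if a fixed value violates a constraint or a recursive call finds no solution. Return the cheapest solution obtained.

Put $\gamma_j=(1+5\eta)^j-1$. We claim that if $|U|<2^j$, the returned cost is at most $c(x)+2\gamma_j\|x\|$ for every solution $x$ of the subproblem. This is vacuous for $j=0$. For $j\ge1$, take $M'=\|x\|$ and the solution $x'$ from Lemma 4. Then
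$$c(x')\le c(x)+10\eta M',\qquad\|x'\|\le(1+5\eta)M'.$$
The new subproblems are edge-disjoint and have fewer than $2^{j-1}$ free vertices each. By induction, the returned cost is at most
$$c(x')+2\gamma_{j-1}\|x'\|\le c(x)+2\bigl(5\eta+(1+5\eta)\gamma_{j-1}\bigr)M'=c(x)+2\gamma_jM'.$$
This proves the claim, and $2\gamma_{j_0}\le2(e^{\delta/4}-1)\le\delta$.

The recursion has depth $O(\log N)$ and branching $N^{O(\eta^{-2}\log^2N)}$. Its size is thus $2^{O(\delta^{-2}\log^6N)}$. ∎

## 4 The Biconnected Case

Let $B$ be a biconnected planar 4-graph with at least three vertices. For later use we allow two kinds of constraints.

- A given set $K$ of degree-2 vertices must *turn*, that is, have angles 1 and 3.
- Optionally, one given vertex $z$ must lie on the external face, with a given lower bound on its angle there.

A representation that meets the constraints is *admissible*. The *weight* $\mathrm{wt}(H)$ of a representation $H$ of $B$ is $b(H)$ plus the number of degree-2 vertices of $B$.

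**Shapes.** We use the following variant of spirality [5]. Let $\mu$ be a node of the SPQR-tree with poles $u,v$. A *partial representation* of $\mu$ is a representation of $G_\mu$ that has both poles on the external face and in which all non-pole vertices of $K$ turn. Its weight is its number of bends plus the number of non-pole vertices of degree two.

Since $G_\mu+uv$ is biconnected, the external boundary consists of a left and a right simple path from $u$ to $v$. For a pole $w$, let $\alpha(w)\in\{0,1,2,3\}$ be 4 minus the external angle at $w$. Let $-\lambda$ be the contribution of the edges and inner corners of the left path to the equation of the external face. By that equation, the right path contributes $\lambda-\alpha(u)-\alpha(v)$.

The *shape* of the partial representation is $(\alpha(u),\alpha(v),\lambda)$. A single edge has shape $(0,0,r(uv))$.

**Lemma 5.** *Let $H_\mu$ be a partial representation of shape $(\alpha(u),\alpha(v),\lambda)$.*

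(a) *$|\lambda|\le\mathrm{wt}(H_\mu)$.*

(b) *If $G_\mu$ is not a single edge, then $\mathrm{wt}(H_\mu)\ge1$.*

(c) *If $u$ has degree at most two in $G_\mu$, then $\lambda$ can be increased or decreased by one, without changing any angle, at the price of at most two bends.*

*Proof.* (a) Negative contributions along a boundary path come only from bends and from degree-2 vertices. So both $-\lambda$ and $\lambda-\alpha(u)-\alpha(v)$ are at least $-\mathrm{wt}(H_\mu)$.

(b) This is clear if $G_\mu$ is a path. Otherwise, $G_\mu$ is a chain of blocks, one of which contains a cycle. Only two vertices of that block are poles or cutvertices, so Lemma 1(a) gives the claim.

(c) Add $1$ to $r(uw)$ for all neighbors $w$ of $u$, or subtract $1$ from all of them. The two changes cancel in every face at $u$, while $\lambda$ changes by one. ∎

**Composition.** Fix an embedding of the skeleton of an inner node $\mu$. Call the two faces at the reference edge the *left* and *right* faces, according to the side of $G_\mu$ on which they lie. A corner of the skeleton is *free* if it does not involve the reference edge.

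Suppose that each child $\mu_i$, with poles $u_i,v_i$, has a partial representation of shape $(\alpha_i(u_i),\alpha_i(v_i),\lambda_i)$. Suppose also that each free corner has an angle $a\in\{1,2,3,4\}$. For a target shape $(\alpha(u),\alpha(v),\lambda)$, consider the following equations for each vertex $w$ and each face $\varphi$ of the skeleton:
$$\sum_{\text{free corners at }w}a+\sum_{i:\ w\in\{u_i,v_i\}}\alpha_i(w)=\begin{cases}\alpha(w)&\text{if $w$ is a pole of $\mu$,}\\4&\text{otherwise;}\end{cases}\tag{7}$$
$$\sum_{\text{free corners of }\varphi}(2-a)+\sum_{i:\ \varphi\text{ right of }\mu_i}\bigl(\lambda_i-\alpha_i(u_i)-\alpha_i(v_i)\bigr)-\sum_{i:\ \varphi\text{ left of }\mu_i}\lambda_i=R_\varphi. \tag{8}$$
Here $R_\varphi$ is $-\lambda$ for the left face, $\lambda-\alpha(u)-\alpha(v)$ for the right face, and $4$ for all other faces.

The internal faces of the children remain faces of $G_\mu$. Equations (7) and (8) are exactly the remaining conditions for a representation of $G_\mu$ with the target shape. The result is a partial representation, provided that the middle vertex of an S-node turns if it belongs to $K$. No other non-pole skeleton vertex can have degree two in $B$.

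Conversely, let $H$ be an admissible representation of $B$ with $e_0$ on the external face. Then its restriction $H_\mu$ to each $G_\mu$ arises in this way from the restrictions to the children.

**Algorithm.** Fix an integer $M\ge2$ and $0<\delta\le1$. For each node $\mu$ and each shape $\sigma$ with $|\lambda|\le M$, we store at most one partial representation of shape $\sigma$. Let $A_\mu(\sigma)$ be its number of bends, or $\infty$ if none is stored. We fill these tables bottom-up, always keeping the best candidate found.

For a leaf, $A_\mu(0,0,\lambda)=|\lambda|$. An S-node or P-node has at most three children. We try all embeddings of its skeleton, all table entries of the children, and all angles.

Now let $\mu$ be an R-node. For each child $\mu_i$ and each of its poles $w$, fix
$$\alpha_i(w)=\deg_{G_{\mu_i}}(w)-1 .$$
This value is forced in every representation of $B$ with $e_0$ on the external face. Indeed, $w$ has degree at least three in the skeleton, so its degree in $G_{\mu_i}$ is one or two. If it is two, then $w$ has degree four in $B$ and all its angles are 1.

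Write $A_i(\lambda)$ for the entry of $\mu_i$ with these values of $\alpha_i$, and put
$$c_i(\lambda)=\min_{|\lambda'|\le M}\bigl(A_i(\lambda')+2|\lambda-\lambda'|\bigr).$$
If some $c_i$ is infinite, or if more than $M$ children are not leaves, we leave the table of $\mu$ empty. Otherwise, consecutive values of $c_i$ differ by at most 2, and $c_i(\lambda)=|\lambda|$ for a leaf. By Lemma 5(c), each value $\lambda$ can be realized with at most $c_i(\lambda)$ bends.

We try both embeddings of the skeleton, every target shape, every child $\mu_{i_0}$, and every value $\lambda_{i_0}\in[-M,M]$. For each choice, (7) and (8) are the conservation equations of the following flow instance.

- The nodes are the vertices and faces of the skeleton.
- Each free corner gives an unpriced arc from its vertex to its face, with interval $[1,4]$.
- Each child $\mu_i$ gives an arc that carries $\lambda_i$ from the face on its right to the face on its left. For $i\ne i_0$, the arc has interval $[-M,M]$ and cost $c_i$. For $i=i_0$, it is unpriced and its value is fixed.

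Drawing each face node inside its face shows that the network is planar. At most $M$ of its priced arcs are not plain. We apply Theorem 1, and turn a returned flow $f$ into a candidate with at most $c(f)+c_{i_0}(\lambda_{i_0})$ bends.

**Theorem 2.** *Given $B$, the constraints, an integer $M\ge2$ and $0<\delta\le1$, one can compute in $2^{O(\delta^{-2}\log^6M)}n^{O(1)}$ time either an admissible representation or no output, with the following guarantee. If $B$ has an admissible representation $H$ with $\mathrm{wt}(H)\le M$, then there is an output, and it has at most $b(H)+\delta\,\mathrm{wt}(H)\log M$ bends.*

*Proof.* Run the algorithm for every reference edge $e_0$, restricted to the edges at $z$ if $z$ is given. The constraints at the two ends of $e_0$ depend only on the shape at the root. Among the root entries that satisfy them, return one with fewest bends. The time bound follows from Theorem 1.

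Consider a run in which $e_0$ is on the external face of $H$. Let $\sigma_\mu$ and $W_\mu\le M$ be the shape and the weight of $H_\mu$. By Lemma 5(a), the table of $\mu$ has a place for $\sigma_\mu$. We prove by induction that
$$A_\mu(\sigma_\mu)\le b(H_\mu)+\delta\,W_\mu\log W_\mu, \tag{9}$$
where $0\log0=0$. This is clear for leaves. At an inner node, the bends of the children sum to $b(H_\mu)$, and their weights $W_i$ sum to at most $W_\mu$. For S-nodes and P-nodes, (9) follows because all combinations are tried.

Let $\mu$ be an R-node. By induction all $c_i$ are finite, and by Lemma 5(b) at most $M$ children are not leaves. Choose $i_0$ with maximum $W_{i_0}$, and take the embedding, the target shape and $\lambda_{i_0}$ from $H$. Then $H$ defines a solution of the flow instance. By Lemma 5(a), its norm is at most $\sum_{i\ne i_0}W_i\le M$. Theorem 1 and induction give
$$A_\mu(\sigma_\mu)\le b(H_\mu)+\delta\sum_iW_i\log W_i+\delta\sum_{i\ne i_0}W_i .$$
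For $i\ne i_0$ we have $W_i\le W_\mu/2$, and hence $W_i\log W_i+W_i\le W_i\log W_\mu$. This proves (9). At the root, (9) gives the theorem. ∎

## 5 The General Case

Both $\mathrm{opt}$ and $k$ are additive over connected components. We therefore assume that $G$ is connected and has an edge. Each block of $G$ is either a bridge or a *proper* block, which contains a cycle. We combine the blocks through angle constraints, following [7,9].

**Block-cutvertex tree.** Let $K$ be the set of vertices that lie in two proper blocks. Such a vertex has degree two in both and lies in no other block. We require it to turn in both.

Root the block-cutvertex tree at a block $B_0$. For each proper block $B\ne B_0$, let $z(B)$ be its parent cutvertex. We require $z(B)$ to lie on the external face of $B$, with angle 3 if $z(B)\in K$ and with angle at least 2 otherwise. This defines admissibility with respect to $B_0$.

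**Lemma 6.** *Admissible representations of all proper blocks can be combined in polynomial time into a representation of $G$ without additional bends. Conversely, for every representation $H$ of $G$ there is a root $B_0$ for which the restrictions $H_B$ to the proper blocks are admissible.*

*Proof.* Add the blocks top-down using Lemma 1(b), with bridges drawn straight. At each cutvertex, add the proper child first if there is one; the degree bound allows at most one. There are three cases.

- A proper child of a proper parent has $a=a'=3$.
- A proper child of a bridge has $a=4$ and $a'\ge2$.
- A bridge has $a'=4$. It is added at a vertex of current degree at most three, which has an angle $a\ge2$.

For the converse, let $B_0$ have an edge on the external face of $H$. If $v$ lies in proper blocks $B$ and $B'$, then $B'-v$ is connected and so lies in one face of $B$. Both edges of $B'$ at $v$ then lie in one corner of $B$, whose angle must be 3.

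Now let $B\ne B_0$ be proper. The component of $G-z(B)$ that contains $B_0-z(B)$ lies in the external face of $B$. It contains the neighbors of $z(B)$ in the parent block. Hence the external angle of $B$ at $z(B)$ is at least 2, and it is 3 if the parent block is proper. ∎

A block may have degree-2 vertices that have larger degree in $G$. The next lemma bounds their total effect.

**Lemma 7.** *Every representation $H$ of $G$ satisfies $\sum_{B\text{ proper}}\mathrm{wt}(H_B)\le2(b(H)+k)$.*

*Proof.* For any block $B$, let $q_B$ be its number of cutvertices. Let $x_B$ be $b(H_B)$ plus the number of its other vertices that have degree at most two. Then $\sum_Bx_B\le b(H)+k$.

Every cutvertex has degree at least two in the block-cutvertex tree, so $\sum_B(q_B-2)\le0$. For a bridge, $2-q_B\le x_B$. Therefore
$$\sum_{B\text{ proper}}(q_B-2)\le\sum_{B\text{ bridge}}x_B .$$
For a proper block, Lemma 1(a) gives $4\le\mathrm{wt}(H_B)\le x_B+q_B$. It follows that $\mathrm{wt}(H_B)\le2x_B+2(q_B-2)$. Summing over the proper blocks proves the lemma. ∎

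**Algorithm.** For $M=2,4,8,\dots$, put $\delta=\varepsilon/(2\log M)$. For every root $B_0$, apply Theorem 2 to all proper blocks. If all calls return a representation, combine them by Lemma 6. Stop after the first $M$ for which the best representation found has $b$ bends with $2(b+k)\le M$.

**Theorem 3.** *Let $G$ be an $n$-vertex planar 4-graph with $k$ vertices of degree at most two, let $p=\mathrm{opt}(G)+k$, and let $0<\varepsilon\le1$. A planar orthogonal drawing of $G$ with at most $\mathrm{opt}(G)+\varepsilon p$ bends can be computed deterministically in $2^{O(\varepsilon^{-2}\log^8p)}\,n^{O(1)}$ time.*

*Proof.* Let $H$ be an optimal representation, and let $B_0$ be the root given by Lemma 6. Suppose that $M\ge2p$. By Lemma 7, Theorem 2 applies to every $H_B$. We thus find a representation with at most
$$\mathrm{opt}+\delta\cdot2p\log M=\mathrm{opt}+\varepsilon p$$
bends.

The stopping condition implies $M\ge2p$, so the output has this guarantee. The condition holds as soon as $M\ge4p$. Hence $M=O(p)$ throughout, and the time bound follows from Theorem 2. ∎

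**Corollary 1.** *Let $0<\varepsilon\le1$. A drawing with at most $(1+\varepsilon)\,\mathrm{opt}$ bends can be computed:*

(a) *in $2^{O(\varepsilon^{-2}\log^8\mathrm{opt})}\,n^{O(1)}$ time for planar 4-graphs of minimum degree three;*

(b) *in $2^{O(k\log k)}n^{O(1)}+2^{O(\varepsilon^{-2}\log^8n)}$ time for all planar 4-graphs.*

*Proof.* Part (a) is the case $k=0$. For (b), first run the exact algorithm of [7] with $b=k$, which returns an optimal drawing if $\mathrm{opt}\le k$. Otherwise $p\le2\,\mathrm{opt}=O(n)$, and we apply Theorem 3 with $\varepsilon/2$. ∎

## 6 Lower Bounds

For every constant $c$, Corollary 1(a) gives the ratio $1+1/\log^cn$ in quasi-polynomial time. This is the limit of quasi-polynomial time under ETH.

**Theorem 4.** *Bend minimization is NP-hard on planar 4-graphs of minimum degree three. Moreover, let $\gamma$ be a polynomial-time computable function with $\gamma(n)=(\log n)^{\omega(1)}$. Unless ETH fails, no $2^{(\log n)^{O(1)}}$-time algorithm achieves the ratio $1+1/\gamma(n)$ on these graphs.*

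*Proof.* Let $L$ be $K_4$ with one edge subdivided by a vertex $w$. By Lemma 1(a), every drawing of $L$ has at least three bends.

Three bends suffice, with an external angle 3 at $w$. Join $(0,0)$ by straight edges to $(-1,0)$, $(0,1)$ and $(1,0)$. Connect these three vertices along the boundary of the square $[-1,1]^2$, and place $w$ at $(1,1)$.

Take a planar 4-graph $G$ without isolated vertices. While there is a vertex $v$ of degree at most two, add a new copy of $L$ and the edge $vw$. After $h=O(|V(G)|)$ steps we obtain a planar 4-graph $G'$ of minimum degree three. Lemma 1(b) allows us to add first the edge and then the copy of $L$ at each step. Therefore
$$\mathrm{opt}(G')=\mathrm{opt}(G)+3h .$$
Deciding whether $\mathrm{opt}(G)=0$ is NP-hard [11], which proves the first claim.

Let $m=|V(G')|\ge3h$. Since the reductions are polynomial, ETH excludes deciding $\mathrm{opt}(G')=3h$ in $2^{m^{o(1)}}$ time. Let $r$ be the smallest power of two with $\gamma(rm)>m$. The assumption on $\gamma$ gives $\log r\le m^{o(1)}$.

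Run the supposed algorithm on $r$ disjoint copies of $G'$, which takes $2^{m^{o(1)}}$ time. If $\mathrm{opt}(G')=3h$, it returns a drawing with at most $3hr+3hr/\gamma(rm)<3hr+r$ bends. Otherwise, every drawing has at least $3hr+r$ bends. So the algorithm decides the question, contradicting ETH. ∎

## A Additional Material for Section 3

We use the cut-covering lemma of Kratsch and Wahlström [18], in the deterministic form of Koana and Kumabe [16]. An *$(A,B)$-cut* in a digraph is a vertex set that meets every directed path from $A$ to $B$.

**Cut-covering lemma.** *Given a digraph and disjoint vertex sets $S^+,S^-$, one can compute in deterministic polynomial time a set of $O((|S^+|+|S^-|)^3)$ vertices that contains a minimum $(A,B)$-cut for all $A\subseteq S^+$ and $B\subseteq S^-$.*

Only Step 2 below uses this result. Step 1 alone already yields Theorem 3 with $\log n$ in place of $\log p$. Step 2 uses the standard layered encoding of labels as cuts [14], and Step 3 adapts the shortest-path argument of [19] to digraphs.

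**Proof of Lemma 2.**

*Step 1: dualization.* Find a solution $f^0$ of minimum norm by min-cost flow. If there is none, or if $\|f^0\|>M$, stop. Otherwise, intersect the intervals of the priced arcs with $[-M,M]$.

Let $D$ be the dual of a plane embedding of the network, with each edge oriented from the left face of its arc to the right face. Put $o_e=f^0_e$ and $J_v=[-2M,2M]$. Every solution $x$ gives a solution $f_e=t_e(x)$ of the flow instance with the same cost, and $x=0$ is a solution.

Let $f^*$ be a solution with $\|f^*\|\le M$. Decompose $f^*-f^0$ into simple unit cycles, each of which uses its arcs in the direction given by the sign of $f^*-f^0$. At most $2M$ of these cycles contain a priced arc. Discard the others. The remaining flow lies between $f^0$ and $f^*$ on every arc, and agrees with $f^*$ on the priced arcs.

Each remaining cycle is obtained by adding $1$ or $-1$ to the potentials of the faces that it encloses. Hence $f^*$ is represented by a solution $x$ with the same cost and norm.

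Each edge constraint consists of two inequalities of the form $x_v-x_u\le w$. Here $w$ is a nonnegative integer, because $x=0$ is a solution.

*Step 2: reducing the number of priced edges.* Call a priced edge *ordinary* if it is plain and has offset zero. Let $W$ be the set of ends of the other priced edges, so that $|W|\le2(q+M)$.

Build a digraph with vertices $(v,i)$ for $v\in V$ and integers $-2M<i\le2M$. Add the following arcs whenever both of their ends exist:

- *firm* arcs $(v,i)\to(v,i-1)$;
- firm arcs $(v,i)\to(u,i-w)$ for every inequality $x_v-x_u\le w$;
- *soft* arcs in both directions between $(u,i)$ and $(v,i)$ for every ordinary edge $uv$.

The map $x\mapsto X=\{(v,i):i\le x_v\}$ is a bijection between the solutions and the vertex sets that no firm arc leaves. For an ordinary edge $uv$, exactly $|x_u-x_v|$ of its soft arcs leave $X$.

Call $(v,i)$ a *terminal* if $v\in W$. For each terminal $a$, add new vertices $a^+,a^-$ and arcs $a^+\to a\to a^-$. Subdivide every soft arc once. Then replace every vertex other than the subdivision vertices by $M+1$ twins with the same neighborhoods.

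Let $S^+$ and $S^-$ consist of the twins of the vertices $a^+$ and $a^-$, respectively. The cut-covering lemma gives a set $\Gamma$ of size $(q+M+1)^{O(1)}$.

Consider a solution $x$ with $\|x\|\le M$, and its set $X$. Let $A$ consist of the twins of $a^+$ for the terminals $a\in X$. Let $B$ consist of the twins of $a^-$ for the other terminals. The subdivision vertices of the soft arcs leaving $X$ form an $(A,B)$-cut. Its size is the cost of $x$ on the ordinary edges, which is at most $M$.

Take a minimum $(A,B)$-cut contained in $\Gamma$. It misses a twin in every class, so by minimality it contains no twins at all. The vertices reachable from $A$ after its removal define a solution $x'$. This solution agrees with $x$ on $W$, and its cost on the ordinary edges is no larger than that of $x$. Hence $c(x')\le c(x)$ and $\|x'\|\le\|x\|$.

Moreover, $x'_u=x'_v$ for every ordinary edge $uv$ that has no subdivision vertex in $\Gamma$. We give all these edges the interval $\{0\}$ and make them unpriced. This preserves (i) and (ii), and leaves $(q+M+1)^{O(1)}$ priced edges.

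*Step 3: reducing the unpriced part.* View each inequality $x_v-x_u\le w$ of an unpriced edge as an arc $u\to v$ of length $w$. Every solution is constant on each strongly connected component of the zero-length arcs. Contract these components and delete the resulting loop arcs, keeping all priced edges. Every directed cycle now has length at least one.

Let $W'$ be the set of ends of the priced edges. An integer assignment $x:W'\to[-2M,2M]$ extends to one that satisfies all the arcs if and only if
$$x_v-x_u\le\mathrm{dist}(u,v)\qquad\text{for all }u,v\in W'.$$
Indeed, one extension gives each vertex $v$ the value $\min\{2M,\ \min_{u\in W'}(x_u+\mathrm{dist}(u,v))\}$. Pairs at distance at least $4M$ impose no condition. It therefore suffices to keep the priced edges and one shortest path for each ordered pair of $W'$ at distance less than $4M$.

Break ties by a fixed lexicographic perturbation of the arc lengths, so that shortest paths are unique. If two kept paths both visit $a$ before $b$, they share the entire subpath from $a$ to $b$. Their maximal common subpaths thus appear in opposite orders on the two paths.

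Any two consecutive common subpaths determine a closed walk of positive length. Go from the start of the first to the start of the second along one path, and return along the other path. These closed walks have total length less than $8M$. So two kept paths have at most $8M$ maximal common subpaths.

In the union of the kept paths, a vertex of indegree or outdegree at least two is an end of such a common subpath. There are $O(|W'|^4M)$ such vertices. Suppress all other vertices outside $W'$, adding the lengths of their two arcs. Turn each resulting arc of length $w$ into an unpriced edge with offset zero and interval $[-4M,w]$.

Deletion, contraction and suppression preserve planarity. The final instance has $(q+M+1)^{O(1)}$ vertices and edges, and its intervals and offsets lie in $[-4M,4M]$. Its solutions induce the same assignments on $W'$ as before, and the extension formula lifts them in polynomial time. This proves (i) and (ii). ∎
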